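\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\et}[1]{\tilde{e}_{#1}}
\newcommand{\ft}[1]{\tilde{f}_{#1}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\slt}{\widehat{\mathfrak{sl}}_2}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\bb}{\overline{b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\veps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Proof}{\noindent{\sl Proof.}\quad}
\newcommand{\qed}{~\rule{1mm}{2.5mm}\medskip}

\begin{document}

\title{A Short Proof of the Tensor Product Theorem\\ for Demazure Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Kuniba, Misra, Okado and Uchiyama found conditions under which an affine
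Demazure crystal splits off a tensor power of a perfect crystal. We reprove
their theorem, for every mixing index, by following the left factor of a
tensor product under repeated raising. The argument uses no signatures and
computes no exponents.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

In \cite{KMOU} Kuniba, Misra, Okado and Uchiyama used crystals to explain a
product formula of Sanderson \cite{S} for Demazure characters of $\slt$. The
simplest consequence of that formula is
\[
\dim V_{w^{(k)}}(l\La_0)=(l+1)^k,
\]
where $w^{(k)}=\cdots r_0r_1r_0$ has length $k$. Their explanation is that the
Demazure crystal is a highest weight vector followed by $k$ free copies of a
crystal with $l+1$ elements.

Their main theorem applies to any affine Lie algebra and any perfect crystal
$B$. Cut a sequence of simple reflections into blocks of length $d$, and let
$w^{(k)}$ be the product of the first $k=(j-1)d+a$ of them. Under the
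assumptions (I--IV) recalled in section 2.2, the theorem gives
\begin{equation}\label{eq:intro}
B_{w^{(k)}}(\la)\simeq u_{\la_j}\ot B_a^{(j,\dots,j-\kappa+1)}\ot B^{\ot(j-\kappa)}
\qquad(j\ge\kappa).
\end{equation}
The integer $\kappa$ is called the mixing index, and the middle factor is a
recursively defined subset of $B^{\ot\kappa}$. The proof in \cite{KMOU}
compares the right hand sides for consecutive $k$. It therefore carries along a
moving window of $\kappa$ factors. Its key lemma produces exponents $p,q$ with
$\ft{i}^p(b_1\ot\et{i}^qb_2)=\ft{i}^nb_1\ot b_2$, in two cases read off from
reduced signatures.

The purpose of this note is to remove both the window and the computation. We
let the recursion for the middle factor run on beyond $\kappa$ factors. Then
(\ref{eq:intro}) falls apart into two independent statements,
\[
B_{w^{(k)}}(\la)\simeq u_{\la_j}\ot B_a^{(j,\dots,1)},\qquad
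B_a^{(j,\dots,m)}=B_a^{(j,\dots,m+1)}\ot B\quad(j\ge m+\kappa).
\]
The first does not involve $\kappa$. The second does not involve Demazure
crystals, and holds because its two sides obey the same recursion. Both rest on
one observation: when a tensor is raised as far as possible, its left factor
visits every element above it in its string. The whole proof is in section 2.3.

Let us say what is taken from earlier work. The identity in Lemma \ref{lem} is
not new. It is the key lemma of \cite{KMOU} written for subsets. Naoi
\cite[Lemma 5.15]{N} uses a statement of the same kind, and Assaf, Dranowski and
Gonz\'alez \cite[proof of Proposition 6.2]{ADG} prove it for Demazure crystals
by separating cases and finding exponents. That full raising brings the left
factor to the top of its string is also familiar; see
\cite[Lemma 9.1]{ADG} and \cite[section 4.2]{Se}. For Kirillov-Reshetikhin
crystals, tensor product descriptions of Demazure crystals were obtained in
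\cite{FSS}, \cite{ST} and \cite{N}, and Blasiak \cite{B} has a close relative of
our first statement in that setting. What we add is the splitting above and a
proof of the lemma without calculation. No result of these papers is used in
our proof.

The text is arranged as follows. Section 1 collects the standard facts on
crystals that we need. The theorem is stated and proved in section 2. Section 3
works out the $\slt$ case, and section 4 contains some remarks on the
assumptions.

\section{Perfect crystal}

\subsection{Notation}
Let $\geh$ be an affine Lie algebra with simple coroots $h_i$ and fundamental
weights $\La_i$ ($i\in I$). We write $(P_{cl}^+)_l$ for the set of dominant
integral classical weights of level $l$. The irreducible highest weight
$U_q(\geh)$-module $V(\la)$ has crystal $B(\la)$, with highest weight element
$u_\la$.

By a crystal we mean some $B(\la)$, the crystal of a finite-dimensional
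$U'_q(\geh)$-module, or a finite tensor product of these. For elements $b,b'$ of
a crystal, $\ft{i}b=b'$ is equivalent to $\et{i}b'=b$, and the numbers
\[
\veps_i(b)=\max\{n\ge0\mid\et{i}^nb\ne0\},\qquad
\vphi_i(b)=\max\{n\ge0\mid\ft{i}^nb\ne0\}
\]
are finite. In particular $\vphi_i(u_\la)=\langle\la,h_i\rangle$. Put
$\veps(b)=\sum_i\veps_i(b)\La_i$ and $\vphi(b)=\sum_i\vphi_i(b)\La_i$. Inside a
tensor product of sets, an element stands for the set consisting of it alone.

\subsection{Perfect crystal}
Let $B$ be perfect of level $l$ in the sense of \cite[Definition 4.6.1]{KMN1},
and let $\la\in(P_{cl}^+)_l$. We use perfectness only through the following
result of \cite[section 4]{KMN1}. Starting from $\la_0=\la$, the conditions
$\vphi(\bb_j)=\la_{j-1}$ and $\la_j=\veps(\bb_j)$ determine $\bb_j\in B$ and
$\la_j\in(P_{cl}^+)_l$ for all $j\ge1$, and there are isomorphisms of classical
crystals
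\begin{equation}\label{eq:step}
B(\la_{j-1})\simeq B(\la_j)\ot B,\qquad u_{\la_{j-1}}\mapsto u_{\la_j}\ot\bb_j.
\end{equation}
Let $\psi_j:B(\la)\to B(\la_j)\ot B^{\ot j}$ be the composite of the first $j$
of them. For $b\in B(\la)$ and $j$ large, $\psi_j(b)$ has the form
$u_{\la_j}\ot p(j)\ot\cdots\ot p(1)$. Sending $b$ to the {\em path}
\begin{equation}\label{eq:path}
\cdots\ot\bb_{j+2}\ot\bb_{j+1}\ot p(j)\ot\cdots\ot p(1)
\end{equation}
identifies $B(\la)$ with the crystal $\cP(\la,B)$ of all such sequences.

\subsection{Actions of $\et{i}$ and $\ft{i}$}
We need the tensor product rule for two factors only (\cite{K1}, \cite{K2}):
\begin{align}
\et{i}(c\ot c')&=\begin{cases}
\et{i}c\ot c'&\text{if }\vphi_i(c)\ge\veps_i(c'),\\
c\ot\et{i}c'&\text{if }\vphi_i(c)<\veps_i(c'),
\end{cases}\label{eq:e}\\
\ft{i}(c\ot c')&=\begin{cases}
\ft{i}c\ot c'&\text{if }\vphi_i(c)>\veps_i(c'),\\
c\ot\ft{i}c'&\text{if }\vphi_i(c)\le\veps_i(c'),
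\end{cases}\label{eq:f}\\
\veps_i(c\ot c')&=\veps_i(c)+\max\{0,\veps_i(c')-\vphi_i(c)\}\ \ge\ \veps_i(c).
\label{eq:eps}
\end{align}
The tensor product is associative. For a subset $S$ of a crystal, set
\begin{equation}\label{eq:F}
F_iS=\bigcup_{n\ge0}\ft{i}^nS\setminus\{0\}
=\{x\mid\et{i}^nx\in S\text{ for some }n\ge0\}.
\end{equation}

\section{Crystal of the Demazure module}

\subsection{Kashiwara's recursive formula}
Let $r_i$ ($i\in I$) be the simple reflections and $\prec$ the Bruhat order. The
Demazure module $V_w(\la)$ is the $U_q^+(\geh)$-submodule of $V(\la)$ generated
by the weight space of weight $w\la$. By \cite{K2}, its crystal is a subset
$B_w(\la)$ of $B(\la)$, which equals $\{u_\la\}$ for $w=1$ and satisfies
\begin{equation}\label{eq:rec}
B_{r_iw}(\la)=F_iB_w(\la)\qquad\text{if }r_iw\succ w.
\end{equation}

\subsection{Theorem}
Fix $\la\in(P_{cl}^+)_l$ and a classical crystal $B$. The first assumption makes
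section 1.2 available.
\begin{description}
\item[(I)] $B$ is a perfect crystal of level $l$.
\end{description}
Choose integers $d,\kappa\ge1$ and indices $i_a^{(j)}\in I$ for $j\ge1$,
$1\le a\le d$. For $j\ge m\ge1$, define subsets
$B_a^{(j,\dots,m)}\subset B^{\ot(j-m+1)}$ by
\begin{equation}\label{eq:def}
B_0^{(j,\dots,m)}=\bb_j\ot B_d^{(j-1,\dots,m)},\qquad
B_a^{(j,\dots,m)}=F_{i_a^{(j)}}B_{a-1}^{(j,\dots,m)}\quad(1\le a\le d).
\end{equation}
An empty list of superscripts denotes the one-element crystal $B^{\ot0}$, which
is dropped from tensor products. For $j=m$ we write $B_a^{(j)}$, so that
$B_0^{(j)}=\{\bb_j\}$. These are the sets of \cite{KMOU}, except that we put no
bound on $j-m$. Define Weyl group elements by $w^{(0)}=1$ and
\[
w^{(k)}=r_{i_a^{(j)}}w^{(k-1)}\qquad(k=(j-1)d+a,\ j\ge1,\ 1\le a\le d).
\]
The remaining assumptions are these.
\begin{description}
\item[(II)] $B_d^{(m+\kappa-1,\dots,m)}=B_d^{(m+\kappa-1,\dots,m+1)}\ot B$ for
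all $m\ge1$.
\item[(III)] If $j\ge1$, $1\le a\le d$ and $i=i_a^{(j)}$, then
$\veps_i(b)\ge\langle\la_j,h_i\rangle$ for all $b\in B_{a-1}^{(j)}$.
\item[(IV)] $w^{(0)}\prec w^{(1)}\prec w^{(2)}\prec\cdots$.
\end{description}
Finally, put $\cP^{(0)}(\la,B)=\{\cdots\ot\bb_2\ot\bb_1\}$, and for
$k=(j-1)d+a$ with $j\ge1$, $1\le a\le d$ put
\[
\cP^{(k)}(\la,B)=\begin{cases}
\cdots\ot\bb_{j+2}\ot\bb_{j+1}\ot B_a^{(j,\dots,1)}&(j<\kappa),\\
\cdots\ot\bb_{j+2}\ot\bb_{j+1}\ot B_a^{(j,\dots,j-\kappa+1)}\ot B^{\ot(j-\kappa)}
&(j\ge\kappa).
\end{cases}
\]

\begin{theorem}[\cite{KMOU}]
Suppose that (I--IV) hold. For every $k\ge0$, the isomorphism
$B(\la)\simeq\cP(\la,B)$ restricts to
\[
B_{w^{(k)}}(\la)\simeq\cP^{(k)}(\la,B).
\]
\end{theorem}

\subsection{Proof of the theorem}
We begin by showing that $F_i$ does not see a free factor on the right.

\begin{lemma}\label{lem}
If $C,C'$ are crystals and $S\subset C$, then $F_i(S\ot C')=(F_iS)\ot C'$.
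\end{lemma}

\Proof
Take $c\ot c'\in C\ot C'$ and apply $\et{i}$ for as long as the result is
nonzero. By (\ref{eq:e}), each step either fixes the left factor or raises it by
$\et{i}$. By (\ref{eq:eps}), the last left factor is killed by $\et{i}$. So the
left factors that occur are exactly the nonzero elements among
$c,\et{i}c,\et{i}^2c,\dots$. Hence the sequence meets $S\ot C'$ if and only if
some $\et{i}^nc$ lies in $S$. By (\ref{eq:F}), this is the assertion.
\qed

Next come the two statements announced in the introduction.

\begin{proposition}\label{pr:A}
Suppose that (I), (III) and (IV) hold. For $k=(j-1)d+a$ with $j\ge1$,
$0\le a\le d$,
\[
\psi_j\bigl(B_{w^{(k)}}(\la)\bigr)=u_{\la_j}\ot B_a^{(j,\dots,1)}.
\]
\end{proposition}

\Proof
Use induction on $(j,a)$ in lexicographic order. For $a=0$, apply
(\ref{eq:step}) to $\{u_\la\}$ if $j=1$, and to the case $(j-1,d)$ if $j>1$.

Let $a\ge1$, $i=i_a^{(j)}$ and $S=B_{a-1}^{(j,\dots,1)}$. By (IV) and
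(\ref{eq:rec}), it is enough to prove
$F_i(u_{\la_j}\ot S)=u_{\la_j}\ot F_iS$. Applying $F_{i_1^{(j)}},\dots,
F_{i_{a-1}^{(j)}}$ to the inclusion
$B_0^{(j,\dots,1)}\subset\bb_j\ot B^{\ot(j-1)}$, we get
$S\subset B_{a-1}^{(j)}\ot B^{\ot(j-1)}$ from the lemma. Thus (\ref{eq:eps}) and
(III) give $\veps_i(x)\ge\langle\la_j,h_i\rangle=\vphi_i(u_{\la_j})$ for
$x\in S$. The same holds for $x\in F_iS$, because $\ft{i}$ increases $\veps_i$.
By (\ref{eq:f}), $\ft{i}(u_{\la_j}\ot x)=u_{\la_j}\ot\ft{i}x$ for all
$x\in F_iS$, as required.
\qed

\begin{proposition}\label{pr:B}
Suppose that (II) holds. For $m\ge1$, $j\ge m+\kappa$ and $0\le a\le d$,
\[
B_a^{(j,\dots,m)}=B_a^{(j,\dots,m+1)}\ot B.
\]
\end{proposition}

\Proof
By (\ref{eq:def}), one and the same sequence of operations $S\mapsto\bb_n\ot S$
and $S\mapsto F_iS$ takes $B_d^{(m+\kappa-1,\dots,m)}$ to $B_a^{(j,\dots,m)}$
and $B_d^{(m+\kappa-1,\dots,m+1)}$ to $B_a^{(j,\dots,m+1)}$. Both kinds of
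operation commute with $S\mapsto S\ot B$, the first by associativity and the
second by the lemma. Apply the sequence to the two sides of (II).
\qed

\noindent{\sl Proof of the theorem.}\quad
By Proposition \ref{pr:A} and (\ref{eq:path}), the paths of $B_{w^{(k)}}(\la)$
form the set $\cdots\ot\bb_{j+2}\ot\bb_{j+1}\ot B_a^{(j,\dots,1)}$. This is
$\cP^{(k)}(\la,B)$ if $k=0$ or $j\le\kappa$. If $j>\kappa$, Proposition
\ref{pr:B} for $m=1,\dots,j-\kappa$ gives
\[
B_a^{(j,\dots,1)}=B_a^{(j,\dots,2)}\ot B=\cdots
=B_a^{(j,\dots,j-\kappa+1)}\ot B^{\ot(j-\kappa)},
\]
which finishes the proof.
\qed

\subsection{Application to characters}
For a finite subset $S$ of a crystal, let $\ch S$ be the sum of $e^\mu$ over the
classical weights $\mu$ of its elements, counted with multiplicity. Since
$\psi_j$ preserves classical weights, the two propositions yield the character
formula of \cite{KMOU}.

\begin{corollary}
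Let $k=(j-1)d+a$ with $j\ge1$, $1\le a\le d$. Under (I), (III) and (IV),
\[
\ch B_{w^{(k)}}(\la)=e^{\la_j}\ch B_a^{(j,\dots,1)}.
\]
If (II) also holds and $j\ge\kappa$, this equals
$e^{\la_j}\bigl(\ch B_a^{(j,\dots,j-\kappa+1)}\bigr)(\ch B)^{j-\kappa}$.
\end{corollary}

\section{$\slt$ case}

The lemma also helps in checking (II). We show this for the smallest of the
examples in \cite[section 3]{KMOU}. Let $B=\{0,1,\dots,l\}$, with
$\ft{1}b=b+1$ and $\ft{0}b=b-1$, where a value outside $B$ means that the
operator kills $b$. This crystal is perfect of level $l$ \cite{KMN2}, and
\[
\veps_1(b)=\vphi_0(b)=b,\qquad\veps_0(b)=\vphi_1(b)=l-b.
\]
Take $\la=m_0\La_0+m_1\La_1$ of level $l$. Let $d=1$, with $i_1^{(j)}=0$ for odd
$j$ and $i_1^{(j)}=1$ for even $j$. Then
\begin{align*}
\bb_j&=m_0,& B_1^{(j)}&=\{0,\dots,m_0\}&&(j\text{ odd}),\\
\bb_j&=m_1,& B_1^{(j)}&=\{m_1,\dots,l\}&&(j\text{ even}).
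\end{align*}
Assumption (III) holds because $\la_j=\veps(\bb_j)$, and (IV) holds because
alternating words in $r_0,r_1$ are reduced.

Let $j\ge2$ and $i=i_1^{(j)}$. For either parity, $B_1^{(j-1)}$ is the set of
$c\in B$ with $\veps_i(c)\le m_0=\vphi_i(\bb_j)$. By (\ref{eq:e}), repeated
raising therefore brings every element of $\bb_j\ot B$ into
$\bb_j\ot B_1^{(j-1)}$. Together with the lemma, this gives
\[
B_1^{(j,j-1)}=F_i\bigl(\bb_j\ot B_1^{(j-1)}\bigr)=F_i(\bb_j\ot B)=B_1^{(j)}\ot B,
\]
which is (II) with $\kappa=2$. For $k\ge1$ the theorem now reads
\[
B_{w^{(k)}}(\la)\simeq u_{\la_k}\ot B_1^{(k)}\ot B^{\ot(k-1)}.
\]
In particular $\dim V_{w^{(k)}}(\la)=(m_0+1)(l+1)^{k-1}$. The case $m_0=l$ is
the formula with which we began.

\section{Discussion}

The proof shows where each assumption is used. Assumptions (I) and (IV)
translate the problem into one about the operators $F_i$ on paths, and (III)
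keeps these operators away from $u_{\la_j}$. This already determines the
Demazure crystal, whether or not a mixing index exists. Assumption (II) enters
only as the initial condition in Proposition \ref{pr:B}. Taking $a=d$ there, we
also see that (II) for one value of $\kappa$ implies (II) for every larger
value.

Checking the assumptions for a given $B$ and $\la$ is a separate problem. We
refer to \cite{KMOTU} for the classical affine types, to \cite{AM} for
$D_4^{(3)}$, and to \cite[section 8]{H} for recent work on the value of the
mixing index.

\end{document}
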